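# Freezing the frequency: a short proof of the $L_p$ estimate for space-time nonlocal parabolic equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dong and Liu proved maximal $L_p$ regularity and unique solvability for $\partial_t^\alpha u-Lu+\lambda u=f$, where $\partial_t^\alpha$ is the Caputo derivative and $L$ is a nonlocal operator with a merely measurable kernel $K(t,y)$. We deduce their theorem from two elementary pointwise inequalities and textbook harmonic analysis. On a small frequency ball the equation is, up to a small error, a scalar ordinary differential equation at each point $x$. The Fefferman–Stein inequality absorbs the error. The argument treats all $p$, $\alpha$ and $\sigma$ at once. It also gives weighted mixed-norm estimates and extends to singular Lévy measures.

## 1. Introduction

### 1.1 The theorem

Let $\alpha\in(0,1]$, $\sigma\in(0,2)$, $T\in(0,\infty)$ and $p\in(1,\infty)$. We write $\|\cdot\|$ for the norm of $L_p=L_p((0,T)\times\mathbb R^d)$. Functions may be complex valued. Put
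$$
I^\alpha g(t)=\frac1{\Gamma(\alpha)}\int_0^t(t-s)^{\alpha-1}g(s)\,ds,\qquad I^0g=g,\qquad \partial_t^\alpha=I^{1-\alpha}\partial_t .
$$

Call a real measurable kernel $K(t,y)$ *admissible* if
$$
|K(t,y)|\le(2-\sigma)\Lambda|y|^{-d-\sigma}
$$
and, when $\sigma=1$, also $\int_{r<|y|\le R}yK(t,y)\,dy=0$ for all $0<r<R<\infty$. With $\chi(y)=1_{\sigma>1}+1_{\sigma=1}1_{|y|\le1}$, the associated operator and symbol are
$$
L_Ku(t,x)=\int\big(u(t,x+y)-u(t,x)-\chi(y)\,y\cdot\nabla u(t,x)\big)K(t,y)\,dy,
$$
$$
m_K(t,\xi)=\int\big(e^{i\xi\cdot y}-1-i\chi(y)\,\xi\cdot y\big)K(t,y)\,dy .
$$
Our ellipticity assumption is that, for some $\delta>0$ and all $t,\xi$,
$$
-\operatorname{Re}m_K(t,\xi)\ge\delta|\xi|^\sigma. \tag{E}
$$
Dong and Liu [DL] assume $K\ge(2-\sigma)\nu|y|^{-d-\sigma}$. This implies (E): since $1-\cos s\ge s^2/3$ for $|s|\le1$,
$$
-\operatorname{Re}m_K(t,\xi)\ge\frac{(2-\sigma)\nu}3\int_{|y|<1/|\xi|}\frac{(\xi\cdot y)^2}{|y|^{d+\sigma}}\,dy=\frac{\nu|S^{d-1}|}{3d}|\xi|^\sigma .
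$$

Let $\mathcal S$ be the Schwartz class on $\mathbb R^d$, and let $\mathcal D=\{u\in C^\infty([0,T];\mathcal S):u(0)=0\}$. Let $\mathbb H$ be the completion of $\mathcal D$ in the norm
$$
\|u\|_{\mathbb H}=\|\partial_t^\alpha u\|+\|(1-\Delta)^{\sigma/2}u\|.
$$
Cutting off in $x$ shows that $\mathbb H$ is the space $\mathbb H^{\alpha,\sigma}_{p,0}(T)$ of [DL].

**Theorem 1.** *For every admissible $K_1$, the operator $L_{K_1}$ extends continuously from $\mathcal D$ to a map $\mathbb H\to L_p$. If $K$ is admissible and satisfies (E), and $\lambda\ge0$, then for each $f\in L_p$ there is a unique $u\in\mathbb H$ with*
$$
\partial_t^\alpha u-L_Ku+\lambda u=f. \tag{1}
$$
*For every admissible $K_1$, and with $\tau=\min(T^\alpha,\lambda^{-1})$, this solution satisfies*
$$
\|\partial_t^\alpha u\|+\|L_{K_1}u\|+\lambda\|u\|\le N\|f\|, \tag{2}
$$
$$
\|u\|\le N\tau\|f\|,\qquad \|u\|_{\mathbb H}\le N(1+\tau)\|f\|. \tag{3}
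$$
*The constant $N=N(d,p,\sigma,\delta,\Lambda)$ is independent of $\alpha$, $T$ and $\lambda$, and stays bounded as $\sigma\uparrow2$.*

This contains the main theorem of [DL], with one misprint corrected. The arXiv version prints $\|u\|_{\mathbb H}\le N\tau\|f\|$ in place of (3). That inequality cannot hold for small $T$, because for $\lambda=0$ we have $\|f\|\le N\|u\|_{\mathbb H}$ uniformly in $T$. The argument given there yields (3).

### 1.2 Earlier work

For $\alpha=1$, estimates of this kind were obtained by probabilistic methods by Mikulevičius and Pragarauskas [MP] and Zhang [Zh]. Dong and Kim [DK1] treated the elliptic problem. For $\alpha<1$, Kim, Park and Ryu [KPR] treated time-independent operators $\phi(\Delta)$ by estimating the fundamental solution.

When $\alpha<1$ and $K$ depends on $t$, the Fourier transform no longer gives an exponential formula for the solution. The proof in [DL] adapts the method of [DK2]. It consists of:

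- an $L_2$ estimate;
- local estimates with tails, obtained from commutator bounds and an iteration over cutoffs;
- space-time Sobolev embeddings;
- a level set argument based on the "crawling of ink spots" lemma;
- an induction on $p$, and duality for $p<2$.

Existence is then derived from [KPR].

Dong and Ryu [DR2] recently proved weighted mixed-norm estimates for $\alpha<1$, answering a question in [DL]. They start from the theorem of [DL] and add further level set and mean oscillation arguments. In [DR1] they treat singular Lévy measures for $\alpha=1$, again by level sets. I know of no earlier proof of the full theorem of [DL] that avoids this scheme.

The closest work in method is that of Choi and Ryu [CR], on second-order operators. They construct equivalent $L_\infty$ norms in which each dyadic block of the solution obeys a fractional differential inequality, in the spirit of the frequency-localized estimates of Li [Li]. They then use the Mittag-Leffler kernel and the maximal function in time. This gives estimates in $L_p(B^\gamma_{\infty,\infty})$. Bounds on the norms of individual blocks lead to Besov spaces, whereas Theorem 1 requires a square function bound.

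### 1.3 What is new

The contribution is the proof, whose core is the pointwise inequality (7) below. We cut each dyadic annulus into a fixed number of small balls and freeze the symbol at their centres. The time dependence is left untouched, since a scalar equation needs no regularity of its coefficient.

None of the five steps listed above is needed. No regularity or solvability theorem for a partial differential equation is quoted. The kernel may change sign, and the constant does not depend on $\alpha$.

Sections 2 and 3 contain the whole proof. Section 4, which is not needed for Theorem 1, shows that the same argument recovers the weighted theorems of [DL] and [DR2] on finite time intervals. It also extends the unweighted solvability theorem of [DR1] to $\alpha<1$, which is new to my knowledge.

The separate ingredients have precedents. Localizing until a symbol is nearly constant is the idea behind Wiener's proof of his $1/f$ lemma [W]. Lemma 1 is a complex form of the standard convexity and comparison argument for the Caputo derivative; see [Za] and [CR]. Littlewood–Paley theory and the Fefferman–Stein inequality are used to bound nonlocal operators in [DJK], and no novelty is claimed for Step 1 below.

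## 2. Classical tools

Let $M$ be the centred Hardy–Littlewood maximal operator. We write $M_t$ and $M_x$ for its action in $t$ and in $x$, extending functions by zero outside $(0,T)$. For a sequence of functions put
$$
\|(g_j)\|=\Big\|\Big(\sum_{j\in\mathbb Z}|g_j|^2\Big)^{1/2}\Big\|.
$$
The Fourier multiplier in $x$ with symbol $\zeta$ is denoted by $\zeta(D)$. The first four facts below are in [G, Chapters 2, 5 and 6]. We apply them in one variable and integrate in the other.

**(T1)** If $k\ge0$ is radial and nonincreasing, then $k*|g|\le\|k\|_{L_1}Mg$.

**(T2) Fefferman–Stein inequality.** $\|(M_tg_j)\|+\|(M_xg_j)\|\le N(d,p)\|(g_j)\|$.

**(T3) Littlewood–Paley inequality.** If $\zeta\in C_c^\infty(\mathbb R^d\setminus\{0\})$ and $g\in L_p$, then $\|(\zeta(2^{-j}D)g)\|\le N\|g\|$. If moreover $\sum_j\zeta(2^{-j}\xi)=1$ for $\xi\neq0$, then $\|g\|\le N\|(\zeta(2^{-j}D)g)\|$. Here $N$ depends on $d$, $p$, the support of $\zeta$, and bounds for finitely many of its derivatives.

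**(T4)** By Mikhlin's theorem, $\|(1-\Delta)^{\sigma/2}g\|$ is comparable to $\|g\|+\|(-\Delta)^{\sigma/2}g\|$, uniformly in $\sigma\in(0,2)$.

**(T5) The scalar equation with a constant coefficient.** Let $y$ be Lipschitz on $[0,T]$ with $y(0)=0$, so that $y=I^\alpha\partial_t^\alpha y$. For $\mu>0$ and bounded $h$, the equation $\partial_t^\alpha y+\mu y=h$ is equivalent to $y+\mu I^\alpha y=I^\alpha h$. By the Neumann series, it is also equivalent to
$$
y(t)=\int_0^tk_\mu(s)h(t-s)\,ds,\qquad
k_\mu(s)=\sum_{n\ge0}\frac{(-\mu)^ns^{\alpha(n+1)-1}}{\Gamma(\alpha(n+1))}=\alpha s^{\alpha-1}E_\alpha'(-\mu s^\alpha).
$$
Here $E_\alpha(z)=\sum_{n\ge0}z^n/\Gamma(\alpha n+1)$ is the Mittag-Leffler function. By Pollard's theorem [P], $s\mapsto E_\alpha(-s)$ is completely monotone on $(0,\infty)$, and in particular nonnegative, nonincreasing and convex. Hence $k_\mu$ is nonnegative and nonincreasing, and
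$$
\mu\int_0^tk_\mu(s)\,ds=1-E_\alpha(-\mu t^\alpha)\le1\qquad(t>0).
$$

## 3. Proof of Theorem 1

### 3.1 Two pointwise inequalities

**Lemma 1.** *Let $z\in C^1([0,T];\mathbb C)$ satisfy $z(0)=0$ and $\partial_t^\alpha z+a(t)z=g$, where $a$ is bounded and measurable and $\operatorname{Re}a\ge\mu>0$. Then $\mu|z|\le2M_tg$.*

*Proof.* Fix $t\in(0,T)$ at which the Lipschitz function $|z|$ is differentiable. Choose $\theta\in\mathbb C$ with $|\theta|=1$ and $\theta z(t)=|z(t)|$. The function $b=|z|-\operatorname{Re}(\theta z)$, extended by zero to negative times, is Lipschitz, nonnegative, and vanishes at $t$.

It follows that $\partial_t^\alpha b(t)\le0$. This is clear for $\alpha=1$. For $\alpha<1$, integration by parts gives
$$
\partial_t^\alpha b(t)=\frac\alpha{\Gamma(1-\alpha)}\int_0^\infty\frac{b(t)-b(t-s)}{s^{1+\alpha}}\,ds\le0 .
$$
Therefore, for almost every $t$,
$$
\partial_t^\alpha|z|(t)\le\operatorname{Re}\big(\theta g(t)-a(t)\theta z(t)\big)\le|g(t)|-\mu|z(t)| .
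$$
By (T5), $|z(t)|\le\int_0^tk_\mu(s)|g(t-s)|\,ds$. Now apply (T1) to $k_\mu(|s|)$. ∎

In the next lemma $t$ is fixed and omitted.

**Lemma 2.** *Let $K$ be admissible, $\eta\in\mathbb R^d$ and $r>0$. If $v\in\mathcal S$ and $\hat v$ is supported in $\{|\xi-\eta|\le r\}$, then*
$$
|L_Kv-m_K(\eta)v|\le N\big(r^\sigma+(r|\eta|)^{\sigma/2}\big)Mv,
$$
*where $N=N(d,\sigma,\Lambda)$ stays bounded as $\sigma\uparrow2$.*

*Proof.* Replacing $v(x)$, $K(y)$, $\eta$ by $v(x/r)$, $r^{-d-\sigma}K(y/r)$, $\eta/r$, we may assume $r=1$. For $\sigma=1$ this uses the cancellation condition.

Fix $\varphi\in\mathcal S$ with $\hat\varphi=1$ on the unit ball. Then $v=(e^{i\eta\cdot x}\varphi)*v$. Applying $L_K-m_K(\eta)$ to the first factor gives $L_Kv-m_K(\eta)v=(e^{i\eta\cdot x}h)*v$, where
$$
h(x)=\int\Big[e^{i\eta\cdot y}\big(\varphi(x+y)-\varphi(x)\big)-\chi(y)\,y\cdot\nabla\varphi(x)\Big]K(y)\,dy. \tag{4}
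$$
Put $\rho(x)=(1+|x|)^{-d-\sigma}$. By (T1), it suffices to show that $|h|\le N(1+|\eta|^{\sigma/2})\rho$.

For $|y|\le1$, use Taylor's formula and $|e^{i\eta\cdot y}-1|\le2(|\eta||y|)^{\sigma/2}$. The bracket in (4) is then at most
$$
N\rho(x)\big(|y|^\gamma+|\eta|^{\sigma/2}|y|^{1+\sigma/2}\big)
$$
in modulus, where $\gamma=1$ if $\sigma<1$ and $\gamma=2$ if $\sigma\ge1$. Both exponents of $|y|$ exceed $\sigma$. So this region contributes at most
$$
N\rho(x)\Big(\frac{2-\sigma}{\gamma-\sigma}+2|\eta|^{\sigma/2}\Big).
$$

For $|y|>1$, the bracket is at most
$$
N\big(\rho(x+y)+\rho(x)+1_{\sigma>1}|y|\rho(x)\big)
$$
in modulus, and $|K(y)|\le N\rho(y)$. One of $|y|$ and $|x+y|$ is at least $|x|/2$, so $\int\rho(x+y)\rho(y)\,dy\le N\rho(x)$. Thus this region contributes at most $N\rho(x)$. All these constants stay bounded as $\sigma\uparrow2$. ∎

For $\eta=0$, the estimate of (4) applies to any Schwartz function in place of $\varphi$. Hence $|L_Ku(t,x)|\le N(u)\rho(x)$ for $u\in\mathcal D$. In particular $L_Ku\in L_p$.

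### 3.2 The estimates

Fix a smooth $\psi$ supported in $A=\{1\le|\xi|\le4\}$ with $\sum_j\psi(2^{-j}\xi)=1$ for $\xi\ne0$. Put
$$
\Delta_j=\psi(2^{-j}D),\qquad \mu_j=\lambda+\delta2^{j\sigma}\qquad(j\in\mathbb Z).
$$
Let $u\in\mathcal D$, and define $f\in L_p$ by (1).

**Step 1: continuity.** Let $K_1$ be admissible. Since $m_{K_1}(t,0)=0$, Lemma 2 with $\eta=0$ and $r=2^{j+2}$ gives
$$
|\Delta_jL_{K_1}u|=|L_{K_1}\Delta_ju|\le N2^{j\sigma}M_x\Delta_ju.
$$
By (T3) and (T2),
$$
\|L_{K_1}u\|\le N\|(2^{j\sigma}\Delta_ju)\|\le N\|(-\Delta)^{\sigma/2}u\|. \tag{5}
$$
The last inequality is (T3) for the function $|\xi|^{-\sigma}\psi(\xi)$. By (T4), $L_{K_1}$ extends continuously to $\mathbb H$.

**Step 2: freezing the frequency.** Let $\varepsilon\in(0,1/2)$, $\eta\in A$ and $\zeta\in C_c^\infty(B_\varepsilon(\eta))$. Put $u_j=\zeta(2^{-j}D)u$ and $f_j=\zeta(2^{-j}D)f$. These multipliers commute with $L_K$ and $\partial_t^\alpha$, so
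$$
\partial_t^\alpha u_j+\big(\lambda-m_K(t,2^j\eta)\big)u_j=f_j+e_j,\qquad e_j=L_Ku_j-m_K(t,2^j\eta)u_j. \tag{6}
$$
Lemma 2, with centre $2^j\eta$ and radius $2^j\varepsilon$, gives $|e_j|\le N\varepsilon^{\sigma/2}2^{j\sigma}M_xu_j$.

For each fixed $x$, (6) is a scalar equation in $t$. By (E), its coefficient has real part at least $\mu_j$. Lemma 1 therefore gives
$$
\boxed{\ \mu_j|u_j|\le2M_tf_j+N\varepsilon^{\sigma/2}M_tM_x(\mu_ju_j).\ } \tag{7}
$$
By (T2),
$$
\|(\mu_ju_j)\|\le N_0\|(f_j)\|+N_0\varepsilon^{\sigma/2}\|(\mu_ju_j)\|.
$$
So far we have used nothing about $\zeta$ except its support. Thus $N_0=N_0(d,p,\sigma,\delta,\Lambda)$ is independent of $\varepsilon$, $\eta$ and $\zeta$.

The left side is finite, since by (T3) it is at most $N(\zeta)\big(\lambda\|u\|+\|(-\Delta)^{\sigma/2}u\|\big)$. Fix $\varepsilon$ so that $N_0\varepsilon^{\sigma/2}\le1/2$. Absorbing the last term and using (T3), we obtain
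$$
\|(\mu_j\,\zeta(2^{-j}D)u)\|\le2N_0\|(f_j)\|\le N(\zeta)\|f\|. \tag{8}
$$

**Step 3: summing.** By a partition of unity, $\psi$ is a finite sum of functions $\zeta$ as in Step 2. They depend only on $d$ and $\varepsilon$. Adding the estimates (8) gives
$$
\|(\mu_j\Delta_ju)\|\le N\|f\|.
$$
By (T3) and the first inequality in (5), it follows that $\lambda\|u\|+\|L_{K_1}u\|\le N\|f\|$. Taking $K_1=K$ and using (1), we also bound $\|\partial_t^\alpha u\|$. This proves (2).

Since $u=I^\alpha\partial_t^\alpha u$, Young's inequality gives
$$
\|u\|\le \frac{T^\alpha}{\Gamma(1+\alpha)}\|\partial_t^\alpha u\|\le2T^\alpha\|\partial_t^\alpha u\|.
$$
Also $-(-\Delta)^{\sigma/2}=L_{K_0}$ for $K_0=c_{d,\sigma}|y|^{-d-\sigma}$, where $0<c_{d,\sigma}\le N(d)(2-\sigma)$. Hence (2) and (T4) imply (3).

By density and Step 1, (2) and (3) hold for all $u\in\mathbb H$. This also gives uniqueness. No constant above involves $\alpha$, $T$ or $\lambda$. By Lemma 2, the number $\varepsilon$ and all subsequent constants can be chosen uniformly as $\sigma\uparrow2$.

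### 3.3 Existence

The kernels $(1-s)K_0+sK$, $0\le s\le1$, are admissible and satisfy (E), with constants independent of $s$. By (3) and the method of continuity, it suffices to solve (1) for $K=K_0$. The range of the operator is closed by (3), so it suffices to treat a set of $f$ with dense linear span.

Take $f(t,x)=\theta(t)g(x)$ with $\theta\in C_c^\infty(0,T)$ and $\hat g\in C_c^\infty(\mathbb R^d\setminus\{0\})$. Define
$$
\hat u(t,\xi)=\hat g(\xi)\int_0^tk_{\lambda+|\xi|^\sigma}(s)\,\theta(t-s)\,ds .
$$
The series in (T5) shows that $\mu\mapsto k_\mu$ is entire with values in $L_1(0,T)$. So $\hat u$ is smooth, compactly supported in $\xi$, and zero near $t=0$. Thus $u\in\mathcal D$, and $u$ solves (1) by (T5). Theorem 1 is proved. ∎

## 4. Two extensions

### 4.1 Weights and mixed norms

Let $p,q\in(1,\infty)$, and let $w_1\in A_p(\mathbb R)$ and $w_2\in A_q(\mathbb R^d)$ be Muckenhoupt weights. Let $X$ be either of the spaces
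$$
L_p\big((0,T),w_1;L_q(\mathbb R^d,w_2)\big),\qquad L_q\big(\mathbb R^d,w_2;L_p((0,T),w_1)\big).
$$

**Theorem 2.** *Theorem 1 holds with $X$ in place of $L_p$, including in the definition of $\mathbb H$. The constant then depends also on $q$ and on bounds for $[w_1]_{A_p}$ and $[w_2]_{A_q}$.*

For nonnegative kernels satisfying conditions that imply (E), this is due to [DL] when $\alpha=1$ (for the first space) and to [DR2] when $\alpha<1$.

*Proof.* The Fefferman–Stein inequality holds with Muckenhoupt weights [AJ], and so do the Littlewood–Paley and Mikhlin theorems [K]. By Fubini's theorem, (T2)–(T4) hold in $X$ when $p=q$.

For $p\ne q$, use Rubio de Francia's extrapolation theorem [CMP]. It states that if a family of pairs $(F,G)$ satisfies $\|F\|_{L_s(w)}\le N([w]_{A_s})\|G\|_{L_s(w)}$ for one $s\in(1,\infty)$ and all $w\in A_s$, with $N$ nondecreasing, then the same holds for every $s\in(1,\infty)$. Apply it in the outer variable, with $F$ and $G$ the inner norms of the two sides. This gives (T2)–(T4) in $X$.

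Section 3 now applies, with three observations.

1. All norms there are finite, because $\rho\le NM1_{B_1}\in L_q(w_2)$.
2. Young's inequality is replaced by $|I^\alpha g|\le4T^\alpha M_tg$, which follows from (T1).
3. The functions $\theta(t)g(x)$ of Section 3.3 still have dense span. Indeed, for $g\in\mathcal S$ the sums $\sum_{|j|\le J}\Delta_jg$ converge pointwise to $g$. They telescope, so (T1) bounds them by $NMg$. Hence they converge in $L_q(w_2)$. ∎

### 4.2 Singular Lévy measures

Now replace $K(t,y)\,dy$ by nonnegative Borel measures $\kappa_t(dy)$ on $\mathbb R^d\setminus\{0\}$, measurable in $t$. Call such a family admissible if
$$
\kappa_t(\{|y|\ge r\})\le\Lambda r^{-\sigma}\qquad(r>0), \tag{9}
$$
and if the cancellation condition holds when $\sigma=1$.

**Theorem 3.** *Theorem 1 holds for admissible measures in the space $L_p((0,T),w_1;L_q(\mathbb R^d))$, with $N=N(d,p,q,\sigma,\delta,\Lambda,[w_1]_{A_p})$. Here no uniformity as $\sigma\uparrow2$ is asserted.*

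The case $\alpha=1$, $p=q$, $w_1=1$ is in [DR1]. The nondegeneracy condition used there, $\int_{|\xi\cdot y|\le1}|\xi\cdot y|^2\kappa_t(dy)\ge c|\xi|^\sigma$, implies (E) with $\delta=c/3$.

*Proof.* Fix $t$, and write $\kappa$, $L$ and $m$ for the measure, operator and symbol. Summing (9) over dyadic shells gives
$$
\int_{|y|\le1}|y|^a\,d\kappa+\int_{|y|>1}|y|^b\,d\kappa\le N(a,b,\sigma,\Lambda)\qquad(0\le b<\sigma<a). \tag{10}
$$
By Taylor's formula and Minkowski's inequality, $\|Lv\|_{L_q}\le N\|v\|_{W^2_q}$. So the norms in Section 3 are finite.

Apart from this finiteness, Lemma 2 and the operator $M_x$ enter Steps 1 and 2 only through the following estimate. If $v_j\in\mathcal S$ has Fourier support in $\{|\xi-2^j\eta|\le2^jr\}$, then
$$
\big\|\big(2^{-j\sigma}(L-m(2^j\eta))v_j\big)\big\|_{L_q(\ell^2)}\le N\big(r^\sigma+(r|\eta|)^{\sigma/2}\big)\|(v_j)\|_{L_q(\ell^2)}. \tag{11}
$$
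In Step 1 take $v_j=2^{j\sigma}\Delta_ju$. In Step 2 apply (T2) in $t$ to $\mu_j|u_j|\le2M_t(f_j+e_j)$, and then bound $(e_j)$ by (11) with $v_j=2^{j\sigma}u_j$. It remains to prove (11).

Put $r_j=2^jr$. The measures $\kappa^j(E)=r_j^{-\sigma}\kappa(E/r_j)$ also satisfy (9) and (10). The two bounds for the bracket in (4), together with (10), give
$$
2^{-j\sigma}\big|(L-m(2^j\eta))v_j\big|\le N\big(r^\sigma+(r|\eta|)^{\sigma/2}\big)\,G_j*|v_j|,
$$
where
$$
G_j(x)=r_j^dH_j(r_jx),\qquad H_j(x)=\rho(x)+\int_{|y|>1}\rho(x+y)\,\kappa^j(dy).
$$
By (10) and $|\nabla\rho|\le N\rho$,
$$
\int\big((1+|x|^{\sigma/2})H_j+|\nabla H_j|\big)\,dx\le N.
$$
In particular $\|G_j\|_{L_1}\le N$, so the map $(g_j)\mapsto(G_j*g_j)$ is bounded on $L_2(\ell^2)$. The same bound gives Hörmander's condition, uniformly in $r>0$ and $z\ne0$:
$$
\int_{|x|>2|z|}\sup_j|G_j(x-z)-G_j(x)|\,dx\le N\sum_j\min\big(r_j|z|,(r_j|z|)^{-\sigma/2}\big)\le N.
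$$
By the Benedek–Calderón–Panzone theorem [BCP], a convolution operator with these two properties is bounded on $L_q(\ell^2)$ for $1<q<\infty$, with a norm controlled by $d$, $q$ and the two constants. Apply it to the indices $|j|\le J$ and let $J\to\infty$. This proves (11). ∎
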